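\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{COUNTING CHIRAL DOUBLETS\\ IN THE PRESENCE OF VECTOR-LIKE MIXING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
A lower bound is derived on the one-loop $S$ parameter of heavy Dirac fermions,
valid when chiral doublets mix arbitrarily with any number of singlets and of
vector-like doublets of the same hypercharge. The parameters $T$ and $S_W-S_Z$
are never negative, and $T=0$ implies $S\ge\nu/6\pi$, where $\nu$ is the net
number of chiral doublets. For quark and lepton charges $S$ can fall below this
value by at most a term proportional to $\sqrt T$, whose best possible
coefficient is found. For quarks the exact boundary is obtained as well. The
result is applied to the 2026 electroweak fit.
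\end{abstract}

\section{Introduction}

Precise electroweak measurements count heavy chiral fermions. An unmixed
doublet $(U,D)$ of hypercharge $Y=(Q_U+Q_D)/2$ contributes \cite{PT,KL,Velt}
\begin{equation}\label{old}
6\pi S_Z=1-4Y\ln\frac{m_U}{m_D}~,\qquad
\tau\equiv16\pi\sin^2\!\theta\,M_W^2\,T=F(m_U^2,m_D^2)~,
\end{equation}
where $F(a,b)=a+b-2ab\ln(a/b)/(a-b)$. Rosner's 1994 overview \cite{JR} fitted
$S$ and $T$ and concluded that there cannot be many new fermions. As in that
work we use $S_Z$ and $S_W$, which are the $S$ and $S+U$ of Ref.~\cite{PT}.
Later limits on extra families \cite{fam} took account of the freedom in
(\ref{old}) to lower $S$ by raising $T$.

Equation (\ref{old}) fails once the new doublets mix with vector-like
fermions. General loop formulas for this case were given by Lavoura and Silva
\cite{LS} and by Albergaria, Jur\v{c}iukonis, and Lavoura \cite{AJL}. They
contain terms of both signs, and their consequences have been studied in
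particular models with a few multiplets \cite{models}. Sannino \cite{San} has
conjectured that $1/6\pi$ per doublet is a lower bound on $S$ for degenerate
fermions with gauge interactions, a different question which we do not settle.
We know of no earlier bound that holds for all mass matrices.

Here we prove that, for $|Y|\le1/2$,
\begin{equation}\label{main}
6\pi S_Z\ge\nu-\frac{8}{\sqrt5}\sqrt{\tau\,\Omega_Z}~,\qquad
6\pi S_W\ge\nu-\frac{8}{\sqrt5}\sqrt{\tau\,\Omega_W}~.
\end{equation}
The integer $\nu$ is the net number of chiral doublets, and $\Omega_{Z,W}$ are
sums of $Y^2\langle m^{-2}\rangle$ over all doublets. The constant $8/\sqrt5$
cannot be lowered, and the range of $Y$ cannot be enlarged.

Definitions and loop formulas are collected in Sec.~2, and their positivity
properties are established in Sec.~3. In Sec.~4 we prove (\ref{main}), sharpen
it for quarks, and give a substitute for larger hypercharges. Data are
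discussed in Sec.~5, and Sec.~6 is a summary.

\section{Oblique corrections with mixing}

\subsection{Definitions}

A {\it sector} consists of $n_L$ left-handed and $n_R$ right-handed doublets of
hypercharge $Y$, together with any number of singlets of charges $Q_U=Y+1/2$
and $Q_D=Y-1/2$. The two Dirac mass matrices arise from bare masses and from
expectation values of Higgs doublets. They are nonsingular and otherwise
arbitrary. Each sector conserves its own fermion number, so there are no
Majorana masses and no mixing with other sectors or with the known fermions.
Each color counts as a sector. We set $n=n_L+n_R$ and $\nu=|n_L-n_R|$. For
several sectors $\nu$, $S_{Z,W}$, and $\tau$ are summed; a sequential family
has $\nu=4$.

Let $X$ stand for $U$ or $D$. A mass eigenstate $i\in X$ has mass $m_i>0$, and
the doublet components of its left- and right-handed parts form vectors
$l_i\in\mathbb C^{n_L}$ and $r_i\in\mathbb C^{n_R}$. Define the matrices
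$A_i=l_il_i^\dagger\oplus r_ir_i^\dagger$ and $C_i=l_ir_i^\dagger$, and let
$\epsilon_i=+1$ for $U$ and $-1$ for $D$. Then
\begin{equation}\label{comp}
\sum_{i\in X}A_i=\mathbf 1_n~,\qquad \sum_i\epsilon_im_iC_i=0~.
\end{equation}
The first relation is unitarity. The second holds because $U$ and $D$ have the
same bare doublet masses. The weak couplings $l_i^\dagger l_j$ and
$r_i^\dagger r_j$ enter the loops through
\begin{equation}
w_{ij}=\Tr A_iA_j=|l_i^\dagger l_j|^2+|r_i^\dagger r_j|^2~,\qquad
v_{ij}={\rm Re}\Tr C_i^\dagger C_j~.
\end{equation}
Note that $w_{ij}\ge0$ and $\sum_{i\in X}w_{ij}=\Tr A_j$. With
$\delta_{ij}=\ln(m_i/m_j)$ we define
\begin{equation}
L=\sum_i\epsilon_i\Tr A_i\,\ln m_i=\sum_{i\in U,\,j\in D}w_{ij}\delta_{ij}~,
\qquad \omega_X=\sum_{i\in X}\frac{\Tr A_i}{m_i^2}~.
\end{equation}
Let $\omega_<$ be $\omega_D$ for $Y\ge0$ and $\omega_U$ for $Y<0$. The
quantities in (\ref{main}) are
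\begin{equation}
\Omega_Z=\sum_{\rm sectors}Y^2\omega_<~,\qquad
\Omega_W=\sum_{\rm sectors}Y^2\min(\omega_U,\omega_D)~.
\end{equation}
If all masses in $X$ are at least $m_0$, then $\omega_X\le n/m_0^2$, however
many singlets are present.

\subsection{$S$ and $T$ parameters}

We work at one loop, with $S_Z$ and $S_W$ defined by derivatives at $q^2=0$.
Three even functions of $\delta$ appear. With $c=\coth\delta$ they are
\begin{align}
p(\delta)&=\delta c-1~,\\
u(\delta)&=12\int_0^1\!dz\,z(1-z)\ln[ze^\delta+(1-z)e^{-\delta}]
=\delta c(3-c^2)+c^2-\tfrac83~,\label{u}\\
\beta(\delta)&=6\int_0^1\!\frac{dz\,z(1-z)}{ze^\delta+(1-z)e^{-\delta}}
=\frac{3p'(\delta)}{2\sinh\delta}~.\label{beta}
\end{align}
For sums over $i\in X$ and $j\in X'$ we write
\begin{equation}
u_{XX'}=\sum w_{ij}u(\delta_{ij})~,\quad p_{XX'}=\sum w_{ij}p(\delta_{ij})~,
\quad\beta_{XX'}=\sum v_{ij}\beta(\delta_{ij})~.
\end{equation}

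We take the loop results from Eqs.~(35), (36), (42), and (43) of
Ref.~\cite{AJL}, with the zero-momentum limits in its Eqs.~(11)--(13). A pair
of states contributes
$w_{ij}[1+u(\delta_{ij})+2\ln m_im_j]-2v_{ij}\beta(\delta_{ij})$. For
$6\pi S_W$ this is summed over $UD$ pairs. For $6\pi S_Z$ one takes half the
sum over ordered $UU$ and $DD$ pairs. In both cases one adds
$-4\sum_i\epsilon_iQ_i\Tr A_i\ln m_i$. The logarithms combine into $-4YL$, and
the results read
\begin{align}
6\pi S_Z&=n-\beta_{UU}-\beta_{DD}+\tfrac12(u_{UU}+u_{DD})-4YL~,\label{SZ}\\
6\pi S_W&=n-2\beta_{UD}+u_{UD}-4YL~,\label{SW}\\
\tau&=-\sum_{i,j}\epsilon_i\epsilon_j\left[\tfrac12w_{ij}F(m_i^2,m_j^2)
+4v_{ij}m_im_j\,p(\delta_{ij})\right].\label{tau}
\end{align}
In (\ref{tau}) we have dropped terms, including the divergence, which vanish by
(\ref{comp}). One unmixed doublet reproduces (\ref{old}). The formulas are
unchanged under $U\leftrightarrow D$, $Y\to-Y$, so in all derivations we take
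$Y\ge0$.

\subsection{Properties of the loop functions}

The substitution $2z=1+\tanh y$ in (\ref{u}) and (\ref{beta}) gives the
convolutions
\begin{equation}
\beta=\tfrac34\sech^3*\sech~,\qquad u''=\tfrac32\sech^4*\sech^2~.
\end{equation}
The Fourier transform of $\sech$ is positive, and hence so are those of its
powers and their convolutions. Also $\beta(0)=1$ and $u(0)=u'(0)=0$. Therefore
\begin{equation}\label{four}
\beta(\delta)=\int e^{ik\delta}d\mu(k)~,\qquad
f(\delta)=\int(1-\cos k\delta)\,d\mu_f(k)\quad(f=u,p)~,
\end{equation}
where $\mu$ is a symmetric probability measure and $\mu_f\ge0$. For $f=p$ this
follows from $p=\sum_{j\ge1}2\delta^2/(\delta^2+\pi^2j^2)$ and
$\delta^2/(\delta^2+a^2)=a\int_0^\infty e^{-ak}(1-\cos k\delta)\,dk$. The same
series gives $p\le\delta^2/3$, so that
\begin{equation}\label{u2p}
u=2p+\frac13-\frac{p}{\sinh^2\delta}\ge2p\ge0~.
\end{equation}

\section{Positivity and the number of chiral doublets}

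\subsection{The signs of $T$ and $S_W-S_Z$}

Let $g_i=1/(x+m_i^2)$. Integrals over $x$ run from $0$ to $\infty$, and
$\|B\|^2=\Tr B^\dagger B$. One has
\begin{equation}
F(m_i^2,m_j^2)=\int x^2(g_i-g_j)^2dx~,\qquad
2p(\delta_{ij})=\int x\,(g_i-g_j)^2dx~.
\end{equation}
When these are inserted in (\ref{tau}), the terms $g_i^2$ and $g_j^2$ cancel in
the integrand by (\ref{comp}). What remains is a sum of squares:
\begin{equation}\label{sq}
\tau=\int\left[x^2\|\Delta\|^2+4x\|\Gamma\|^2\right]dx~,\quad
\Delta=\sum_i\epsilon_ig_iA_i~,\quad\Gamma=\sum_i\epsilon_im_ig_iC_i~.
\end{equation}
Thus the familiar result $T\ge0$ \cite{Velt} survives all mixing within a
sector. Euclidean integrals of a similar kind are used for dynamically
generated masses \cite{PS}.

Next we use a standard argument for kernels of the form (\ref{four})
\cite{Sch}. Set $A_X(k)=\sum_{j\in X}m_j^{ik}A_j$ and
$C_X(k)=\sum_{j\in X}m_j^{ik}C_j$. The weights $w_{ij}$ add up to $n$ in each
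block $XX'$. Hence for $f=u,p$ and any real $d$,
\begin{equation}\label{neg}
\sum_{i\in U,\,j\in D}\!w_{ij}f(\delta_{ij}-d)-\frac{f_{UU}+f_{DD}}2
=\frac12\int\|e^{-ikd}A_U-A_D\|^2d\mu_f\ge0~.
\end{equation}
In particular $R\equiv u_{UD}-\frac12(u_{UU}+u_{DD})\ge0$, and
\begin{equation}\label{Upos}
6\pi(S_W-S_Z)=R+\int\|C_U-C_D\|^2d\mu\ \ge R\ge0~.
\end{equation}

\subsection{The chiral term}

The matrix $C_X(k)$ is the doublet block of the mass matrix with every mass
replaced by a phase. It is therefore an $n_L\times n_R$ block of a unitary
matrix. Each of its rows and columns has norm at most one, so
$\beta_{XX}=\int\|C_X\|^2d\mu\le\min(n_L,n_R)$. Equation (\ref{SZ}) then gives
\begin{equation}\label{index}
6\pi S_Z\ge\nu+\tfrac12(u_{UU}+u_{DD})-4YL~.
\end{equation}

If $T=0$, then $\Delta$ vanishes in every sector by (\ref{sq}), and so does
$L=-\frac12\int\Tr\Delta\,dx$. For any hypercharges, therefore,
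\begin{equation}\label{cust}
T=0\quad\Longrightarrow\quad S_Z\ge\nu/6\pi~.
\end{equation}

\section{Lower bounds on $S$ at given $T$}

\subsection{A sum rule}

It remains to bound $L$ in terms of $\tau$. The Schwarz inequality does not do
this directly, since $\int dx/x^2$ diverges. Instead we bound a nearby quantity
and pay for the difference with the positive terms in (\ref{index}).

Choose a real function $\phi_j(x)$ for each $j\in X$, with finite
$\|\phi_j\|^2\equiv\int x^2\phi_j^2\,dx$, and define
\begin{equation}
h_{ij}=\int x^2\phi_j\,(g_j-g_i)\,dx~,\qquad
I_X=\sum_{j\in X}\sum_i\epsilon_iw_{ij}h_{ij}~.
\end{equation}
Since $\sum_i\epsilon_iw_{ij}=0$, we have $I_X=-\int x^2\Tr(\Phi\Delta)\,dx$
with $\Phi=\sum_{j\in X}\phi_jA_j$. At each $x$, the inequality
$2\phi_i\phi_j\le\phi_i^2+\phi_j^2$ gives
$\Tr\Phi^2\le\sum_j\phi_j^2\Tr A_j$. The Schwarz inequality and (\ref{sq}) now
yield
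\begin{equation}\label{cs}
I_X^2\le\tau\sum_{j\in X}\|\phi_j\|^2\Tr A_j~.
\end{equation}
For the scaling choice $\phi_j(x)=m_j^{-4}\phi(x/m_j^2)$ one has
$h_{ij}=h(\delta_{ij})$, and
\begin{equation}\label{scal}
|I_X|\le\|\phi\|\sqrt{\tau\omega_X}~,\qquad
h(\delta)=\int x^2\phi(x)\left[\frac1{x+1}-\frac1{x+e^{2\delta}}\right]dx~.
\end{equation}

Let $J_k$ be the function $h$ for $\phi=(x+1)^{-k}$. Partial fractions give
\begin{equation}\label{J}
J_2=\tfrac12[\delta(1+c)^2-2-c]~,\qquad J_3=\tfrac13-\tfrac12(c-1)J_2~.
\end{equation}
It follows that $2J_2+4J_3=\delta(2+3c-c^3)+c^2-\frac83$, which by (\ref{u}) is
exactly $2\delta+u$. We therefore choose
\begin{equation}\label{phi}
\phi=\frac2{(x+1)^2}+\frac4{(x+1)^3}~,\qquad h=2\delta+u(\delta)~,\qquad
\|\phi\|^2=\frac43+\frac43+\frac8{15}=\frac{16}5~.
\end{equation}
This gives the sum rule $I_X=2L+u_{UX}-u_{DX}$, or
\begin{equation}\label{rule}
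2L+\tfrac12(u_{UU}-u_{DD})=I_D-R=I_U+R~.
\end{equation}

\subsection{Quark and lepton charges}

Eliminate $L$ from (\ref{index}) by each form of (\ref{rule}) in turn, using
(\ref{Upos}) in the second case. The results are
\begin{align}
6\pi S_Z&\ge\nu+Q_Uu_{UU}-Q_Du_{DD}+2YR-2YI_D~,\\
6\pi S_W&\ge\nu+Q_Uu_{UU}-Q_Du_{DD}+(1-2Y)R-2YI_U~.
\end{align}
For $0\le Y\le1/2$ one has $Q_U\ge0\ge Q_D$, so in each line every term before
the last is non-negative. By (\ref{scal}) and (\ref{phi}) the last term is at
least $-(8/\sqrt5)Y\sqrt{\tau\omega_X}$. Since $S_W\ge S_Z$, the bound on $S_W$
holds with either $\omega_U$ or $\omega_D$. Adding the sectors and applying the
Schwarz inequality to the sum proves (\ref{main}).

For leptons the bound on $S_W$ can thus be evaluated from the charged states
alone.

\subsection{Sharpness}

For $n_L=1$ and $n_R=0$, any masses and any weights $\Tr A_i$ adding up to one
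in $U$ and in $D$ can occur. One simply takes each mass matrix to be a suitable
unitary matrix times a diagonal one.

Let $Y=1/2$. Take one $U$ of unit mass, and two $D$ states of weight $1/2$ with
$m^2=1-2\eta\pm2\sqrt\eta$. To leading order in $\eta$ one finds
$\Delta=-\eta\phi$, with $\phi$ as in (\ref{phi}), and
\begin{equation}
\tau=\tfrac{16}5\eta^2~,\quad L=2\eta~,\quad u_{DD}=2u_{UD}=\tfrac85\eta~,
\quad\omega_U=\omega_D=1~.
\end{equation}
Then $6\pi S_{Z,W}-1=-\frac{16}5\eta=-(8/\sqrt5)Y\sqrt{\tau\omega_X}$. Neither
inequality in (\ref{main}) holds with a smaller constant. A mirror copy of the
sector cancels its anomalies without changing this conclusion.

Some dependence on the vector-like doublets is also unavoidable. Let one such
doublet of mass $m$ mix with a $D$ singlet of mass $me^d$, through the same
small angle $\vartheta$ for both chiralities. Then
\begin{equation}
6\pi S_Z=2\vartheta^2[1-\beta(d)+u(d)-4Y(e^d-1-d)]+O(\vartheta^4)~,\qquad
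\tau=O(\vartheta^4)~.
\end{equation}
For $Y>0$ and large $d$ the bracket is negative. Of order $\vartheta^{-2}$
copies can then cancel any given $S$ at arbitrarily small $T$, while $\Omega_Z$
grows without limit.

\subsection{The exact boundary for quarks}

For a sector with $|Y|\le1/4$, which includes quarks, we can prove more:
\begin{equation}\label{exact}
6\pi S_Z\ge\nu-4|Y|\,n\,d~,\qquad
F(e^{2d},1)=\frac{\tau\omega_<}{n^2}~,\quad d\ge0~.
\end{equation}
Equality holds at every $\tau$ for $n=\nu$ identical unmixed doublets whose
lighter member has the smaller $|Q|$. At fixed $\tau$ and $\omega_<$, mixing
with singlets therefore never gives a smaller $S_Z$ than the best choice in
(\ref{old}).

The case $d=0$ is (\ref{cust}). For $d>0$ put $\rho=e^{2d}$ and
$s=e^{2\delta}$, and use $\phi=\kappa/[(x+1)(x+\rho)]$ in (\ref{scal}). Fix
$\kappa$ by $h'(d)=2$. Then
\begin{equation}
\frac1\kappa=\int\frac{\rho x^2\,dx}{(x+1)(x+\rho)^3}\ge
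\int\frac{\rho x^2\,dx}{(x+\rho)^4}=\frac13~.
\end{equation}
The proof has three steps.

1. We bound $h$ from below by comparing
\begin{equation}
h'(\delta)=\kappa\int\frac{x}{x+1}\,\frac{2sx\,dx}{(x+\rho)(x+s)^2}
\quad{\rm with}\quad
1+p'(\delta-d)=\int\frac{2sx\,dx}{(x+\rho)(x+s)^2}~.
\end{equation}
Their ratio is $\kappa$ times an average of the increasing function $x/(x+1)$.
Raising $s$ to $s'$ multiplies the weight by a constant times
$(x+s)^2/(x+s')^2$, which also increases with $x$. The ratio therefore
increases with $\delta$, and it equals 2 at $\delta=d$. Integrating from $d$ in
either direction gives
\begin{equation}\label{low}
h(\delta)\ge h(d)+2(\delta-d)+2p(\delta-d)~.
\end{equation}

2. We bound the even part of $h$ from above. It can be written as
$h(\delta)+h(-\delta)=\kappa\int W(x)K(x)\,dx/x$, with
\begin{equation}
W=\frac{x^2}{(x+1)(x+\rho)}~,\qquad
K=\frac{(s+s^{-1}-2)\,x(x-1)}{(x+1)(x+s)(x+s^{-1})}~.
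\end{equation}
Since $K(1/x)=-K(x)$, the integral may be folded onto $x\ge1$. There $K\ge0$
and
\begin{equation}
W(x)-W(1/x)=\frac{x-1}{x+1}\,
\frac{\rho x^2+(1+\rho)x+\rho}{\rho x^2+(1+\rho^2)x+\rho}\le\frac{x-1}{x+1}~.
\end{equation}
The right-hand side is the value at $\rho=1$, for which the integral is
$J_2(\delta)+J_2(-\delta)=2p$ by (\ref{J}). With $\kappa\le3$ we obtain
\begin{equation}\label{up}
h(\delta)+h(-\delta)\le6p(\delta)~.
\end{equation}

3. In $I_D$, apply (\ref{low}) and (\ref{neg}) to the $UD$ terms and (\ref{up})
to the $DD$ terms. This gives
\begin{equation}
I_D\ge nh(d)+2L-2nd+p_{UU}-2p_{DD}~.
\end{equation}
Because $\phi$ is proportional to $(x+1)^{-1}-(x+\rho)^{-1}$, we have
$h(d)=\|\phi\|\sqrt{F(\rho,1)}$, and (\ref{scal}) becomes $I_D\le nh(d)$. Hence
$2L\le2nd+2p_{DD}\le2nd+u_{DD}$ by (\ref{u2p}). Inserted in (\ref{index}), this
leaves $u_{DD}$ with the coefficient $\frac12-2Y\ge0$ and proves (\ref{exact}).

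Since $F(e^{2d},1)=e^d(\sinh2d-2d)/\sinh d\ge\frac43d^2$, Eq.~(\ref{exact})
implies the first inequality of (\ref{main}) with $8/\sqrt5\simeq3.58$ replaced
by $2\sqrt3\simeq3.46$. This is also the best constant for unmixed doublets of
any hypercharge. Mixing thus leaves the constant unchanged for quarks and
raises it by about $3\%$ for leptons.

\subsection{Larger hypercharges}

For $Y>1/2$, Eq.~(\ref{main}) fails with any constant. Take $n_L=1$, $n_R=0$,
one $U$ of unit mass, and two $D$ states with $m^2=1,\eta$ and weights
$1-\eta,\eta$. As $\eta\to0$ one has $\sqrt{\tau\omega_X}=O(\eta)$, whereas
\begin{equation}
6\pi S_{Z,W}-1=-(2Y-1)\,\eta\ln(1/\eta)+O(\eta)~.
\end{equation}

A bound in terms of the lightest mass $m_0$ holds for every $Y$:
\begin{equation}\label{exo}
6\pi S_Z\ge\nu-(1+12|Y|)\sqrt{\frac{|Y|\,n\,\tau}{3m_0^2}}~.
\end{equation}
For $Y=0$ it follows from (\ref{index}). Otherwise set $a=1/(12Y)$ and
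$x_0=am_0^2$. For $j\in D$ take $\phi_j=(1+x_0/m_j^2)/x^2$ when $x>x_0$, and
zero elsewhere. Then $\|\phi_j\|^2\le(1+a)^2/x_0$, and convexity of
$\ln(e^t+x_0)$ in $t$ gives
\begin{equation}
h_{ij}=\Big(1+\frac{x_0}{m_j^2}\Big)\ln\frac{m_i^2+x_0}{m_j^2+x_0}
\ge2\delta_{ij}~.
\end{equation}
For $i,j\in D$ and $\delta=|\delta_{ij}|$,
\begin{equation}
h_{ij}+h_{ji}\le2a\delta(1-e^{-2\delta})\le4a\delta\tanh\delta\le12a\,p(\delta)
\le6a\,u(\delta)~.
\end{equation}
The third inequality is equivalent to $t(\cosh t+2)\ge3\sinh t$ for
$t=2\delta$, which holds term by term in the Taylor series. Thus
$2L\le I_D+3au_{DD}$. The $u_{DD}$ terms now cancel in (\ref{index}), and
(\ref{cs}) gives (\ref{exo}).

\section{Constraints from electroweak data}

\subsection{A limit on $\nu$}

The 2026 Gfitter analysis \cite{Gf} finds $S=0.03\pm0.10$, $T=0.05\pm0.12$, and
$U=-0.03\pm0.09$. The correlations are $+0.92$ for $(S,T)$, $-0.67$ for
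$(S,U)$, and $-0.88$ for $(T,U)$. Treating the errors as Gaussian, we obtain
$S_W+0.2\,T=0.010\pm0.085$, or $S_W+0.2\,T<0.150$ at 95\% one-sided confidence.

With $\tau=(274~{\rm GeV})^2\,T$, Eq.~(\ref{main}) and the inequality of
arithmetic and geometric means give
\begin{equation}
\nu\le6\pi S_W+(981~{\rm GeV})\sqrt{T\Omega_W}
\le6\pi(S_W+0.2\,T)+(253~{\rm GeV})^2\,\Omega_W~.
\end{equation}
If the new fermions are the only new source of oblique corrections, then
\begin{equation}\label{lim}
\nu<2.83+(253~{\rm GeV})^2\,\Omega_W\qquad(95\%~{\rm c.l.})~.
\end{equation}
At most three net chiral doublets are allowed when
$\Omega_W^{-1/2}\gtrsim240$ GeV.

As an example, consider one chiral family, $N$ vector-like families, and any
number of singlets, with all charged states heavier than $m_0$. Then
$\Omega_W\le(1+2N)/(3m_0^2)$, and (\ref{lim}) gives Table 1. An entry below 4
excludes the model at this confidence level for all such masses, mixing
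angles, and phases.

\begin{table}[h]
\centering
\caption{Upper limit on $\nu$ from Eq.~(\ref{lim}), to be compared with
$\nu=4$.}
\medskip
\begin{tabular}{c c c c c}\hline
$m_0$ (GeV) & $N=0$ & $N=1$ & $N=3$ & $N=5$\\ \hline
300 & 3.1 & 3.5 & 4.5 & 5.4\\
400 & 3.0 & 3.2 & 3.8 & 4.3\\
500 & 2.9 & 3.1 & 3.4 & 3.8\\ \hline
\end{tabular}
\end{table}

\subsection{Range of validity}

The inequalities of Secs.~3 and 4 are exact at one loop, while the numbers just
quoted are approximate. They omit higher loops, which matter for large Yukawa
couplings. Like the three-parameter fit itself, they also omit terms of order
$M_Z^2/m^2$, which are formally of the same order as the last term of
(\ref{lim}). All new states, including neutral ones, must be heavy for the fit
to apply.

Higgs rates exclude the minimal fourth family much more strongly \cite{Eb}.
Loop-induced Higgs couplings can be altered by vector-like masses
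\cite{models}, however, and (\ref{lim}) does not use them.

The restrictions of Sec.~2.1 cannot simply be dropped. Majorana masses can make
both $S$ and $T$ negative \cite{Maj}, and larger multiplets of
SU(2)$_L\times$SU(2)$_R$ can give negative $S$ at $T=0$ \cite{DR}.

\section{Summary}

The counting of chiral doublets by $S$ survives arbitrary Dirac mixing with
singlets and with vector-like doublets of the same hypercharge. At one loop
such fermions give $T\ge0$ and $S_W\ge S_Z$, and at $T=0$ each net chiral
doublet costs at least $1/6\pi$. For $T>0$ the possible reduction of $S$ is
limited by (\ref{main}), with the best constant, by (\ref{exact}) for quarks,
and by (\ref{exo}) for any hypercharge. A model that violates these bounds must
rely on something outside their assumptions, such as Majorana masses, mixing
among hypercharges or with the known fermions, larger multiplets, new bosons,
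or higher-order effects.

\end{document}
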